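\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\ep}{\epsilon}
\newcommand{\dto}{\dashrightarrow}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Mm}{\mathbf{M}}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ivol}{Ivol}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\ord}{ord}
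\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Irregular fibers and bases of Iitaka fibrations]{Irregular fibers and boundedness of the bases of Iitaka fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14E30, 14D06, 14J32}

\begin{abstract}
Zhan Li conjectured that the bases of the Iitaka fibrations of $\ep$-lc pairs with DCC coefficients are bounded when the Iitaka volumes are bounded above, and proved this for Fano type fibrations. We disprove the conjecture. It fails for smooth threefolds, and every irregular klt Calabi--Yau pair is the fiber of a counterexample. Conversely, we prove it when the Albanese torsor of the generic fiber has bounded period and the non-uniruled part of that fiber has potentially klt reduction. No boundedness of the fibers is assumed. For isotrivial fibrations, irregularity of the fiber is therefore the only obstruction.
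\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is $\Cc$, and all boundaries have rational coefficients.

\begin{definition}[Iitaka volume]
Let $(X,B)$ be a projective klt pair with $\kappa=\kappa(K_X+B)\ge0$. Its Iitaka volume is
\[
\Ivol(K_X+B)\coloneqq\limsup_{m\to\infty}\frac{\kappa!\,h^0(X,\lfloor m(K_X+B)\rfloor)}{m^\kappa},
\]
and its Iitaka fibration is the rational map
\[
f\colon X\dto Z\coloneqq\proj\bigoplus_{m\ge0}H^0(X,\lfloor m(K_X+B)\rfloor).
\]
\end{definition}

This paper is about the following conjecture of Li.

\begin{conjecture}[{\cite[Conjecture 4.6]{Li24}}]\label{conj: Li}
Fix $d\in\Nn$, $\ep,v\in\Qq_{>0}$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Consider the varieties $Z$ for which there is a projective pair $(X,B)$ such that
\begin{enumerate}
\item $(X,B)$ is $\ep$-lc of dimension $d$, with the coefficients of $B$ in $\Ii$,
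\item $0<\Ivol(K_X+B)<v$, and
\item $f\colon X\dto Z$ is the Iitaka fibration of $(X,B)$.
\end{enumerate}
These varieties form a bounded family.
\end{conjecture}

Li's main theorem \cite[Theorem 1.3]{Li24} is the case where $B$ is big over the generic point of $Z$. It includes the case $\dim Z=d$, which is due to Hacon, McKernan and Xu \cite{HMX14}. The case $\dim Z\le1$ is elementary. The first case left open in \cite{Li24} is that of elliptic threefolds.

There has been progress of two kinds since then. When the Iitaka volume is \emph{fixed}, Birkar \cite{Bir21} and Jiao \cite{Jia21} bounded $Z$, provided that a divisor on $X$ polarizes the general fiber with bounded volume. The recent bounds on the denominators of the moduli part \cite{OAI26c,HLS26}, combined with \cite[Theorem 1.3]{Bir21}, remove this proviso. When the Iitaka volume is only \emph{bounded above}, one must also control the singularities of the base. Birkar \cite{Bir23} did this for Fano type fibrations and for fibers with a polarization of bounded volume. His results give Conjecture \ref{conj: Li} for such polarized fibers and for rationally connected fibers.

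Our first result is that the conjecture is false. We write $q(F)$ for the irregularity of a resolution of $F$.

\begin{theorem}\label{thm: counter}
Let $(F,B_F)$ be a projective klt pair with $K_F+B_F\sim_\Qq0$ and $q(F)>0$, and let $k\ge2$. For every $\ell\in\Nn$ there is a projective pair $(X,B)$ with the following properties:
\begin{enumerate}
\item $(X,B)$ is \'etale locally isomorphic to $(F,B_F)\times\mathbb A^k$,
\item $K_X+B$ is semi-ample, and its Iitaka fibration $X\to Z$ has general fiber $(F,B_F)$,
\item $0<\Ivol(K_X+B)<9\cdot2^k\,k!$, and
\item the Picard number of $Z$ is at least $\ell$.
\end{enumerate}
In particular, Conjecture \ref{conj: Li} fails for smooth minimal $d$-folds with $B=0$, in every Kodaira dimension $k$ with $2\le k\le d-1$.
\end{theorem}

For instance, smooth minimal threefolds of Kodaira dimension two and Iitaka volume less than $72$ have unbounded canonical models. By the cases recalled above, the range of $k$ cannot be enlarged.

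Our second result extends Li's theorem to fibers that need not be bounded or rationally connected. The terms in (4) and (5) are defined in Section \ref{subsec: generic}.

\begin{theorem}\label{thm: main}
Fix $d,u\in\Nn$, $\ep,v\in\Qq_{>0}$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Consider the varieties $Z$ as in Conjecture \ref{conj: Li} such that, in addition,
\begin{enumerate}
\setcounter{enumi}{3}
\item the Albanese torsor of the generic fiber of $f$ has period at most $u$, and
\item the base of the maximal rationally connected fibration of the generic fiber has potentially klt reduction.
\end{enumerate}
These varieties form a bounded family.
\end{theorem}

Condition (4) is automatic if the general fiber has $q=0$. Condition (5) holds for isotrivial fibrations, and it allows both multiple fibers and degenerations to Calabi--Yau varieties with klt singularities. Both conditions are trivially satisfied by rationally connected fibers, so Theorem \ref{thm: main} contains \cite[Theorem 1.3]{Li24}. Corollary \ref{cor: tower} is a version which also contains the polarized case.

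We say that $f$ has \emph{constant fiber} $F$ if, after a finite extension of $\Cc(Z)$, its generic fiber is birational to the base change of a complex variety $F$. For these fibrations the two theorems give a complete answer.

\begin{corollary}\label{cor: dichotomy}
Conjecture \ref{conj: Li} holds for the class of all Iitaka fibrations with a constant fiber of irregularity zero. If $(F,B_F)$ is a projective klt pair with $K_F+B_F\sim_\Qq0$, then the conjecture holds for the Iitaka fibrations with constant fiber $F$, for all $d,\ep,v,\Ii$, if and only if $q(F)=0$.
\end{corollary}

Theorem \ref{thm: main} is deduced from the following statement on singularities, which should be compared with \cite[Theorems 1.1 and 1.9]{Bir23}.

\begin{theorem}\label{thm: sing}
Fix $d,u\in\Nn$ and $\ep>0$. There is $\delta=\delta(d,u,\ep)>0$ with the following property. Let $(X,B)$ be a projective $\ep$-lc pair of dimension $d$, and let $f\colon X\to Z$ be a fibration with $K_X+B\sim_\Qq0/Z$ which satisfies (4) and (5). Then the generalized pair on $Z$ given by the canonical bundle formula is $\delta$-lc.
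\end{theorem}

Theorem \ref{thm: counter} shows that (4) cannot be dropped. We expect that (5) can be dropped, but we have not proved this; see Conjecture \ref{conj: new}. The proof of Theorem \ref{thm: counter} uses only well-established results. Theorems \ref{thm: main} and \ref{thm: sing} also use the recent preprints quoted in Section \ref{subsec: inputs}.

\medskip

Here are the ideas of the proofs. A fiber of multiplicity $n$ gives the coefficient $1-\frac1n$ on the base, even when $X$ is smooth. Where two such divisors meet, we hide a long Hirzebruch--Jung chain. This realizes on a smooth total space the kind of unboundedness seen for klt surface pairs in \cite[Example 4.5]{Li24}. For unbounded total spaces of elliptic fibrations see \cite[\S3]{Fil20}, and for unbounded generalized lc models see \cite{BH22,HJ25}.

In the other direction, under (5) the multiplicity that determines a log discrepancy on $Z$ is the order of a birational automorphism of a klt Calabi--Yau variety. We bound this order when the action on the Albanese variety is trivial. The central step compares Seshadri constants on $Y/G$ and $(Y\times Y)/G$. This idea is taken from OpenAI's proof of the index theorem \cite{OAI26b}, where $G$ is the group of an index one cover and the comparison uses the Frobenius morphism. We use a determinant of jets instead, together with an equivariant variant of \cite[Lemma 3.2]{HLS26}.

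\medskip

Section \ref{sec: prelim} collects definitions and known results. The theorems and Corollary \ref{cor: dichotomy} are proved in Section \ref{sec: proofs}. Section \ref{sec: further} discusses what remains open, and answers negatively the questions in \cite[Remark 4.7]{Li24}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Notation and conventions}

A fibration is a projective surjective morphism of normal varieties with connected fibers. We write $a(E,X,B)$ for the log discrepancy of a prime divisor $E$ over $X$. A pair, sub-pair or generalized pair is $\ep$-lc if all its log discrepancies are at least $\ep$. For generalized pairs we refer to \cite{BZ16}.

A set of projective varieties is bounded if its members are fibers of a single projective morphism between schemes of finite type. The members of a bounded set, and also their smooth loci, have finitely many topological types. A number is called bounded if it is at most a constant depending only on the fixed data. We often use Minkowski's theorem that the order of a finite subgroup of $\mathrm{GL}_r(\Zz)$ is bounded in terms of $r$.

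Let $Y$ be a projective klt variety with $K_Y\sim_\Qq0$. A birational automorphism $g$ of $Y$ is \emph{crepant} if it multiplies a generator of $\Oo_Y(rK_Y)$ by a constant, for some $r>0$. We say that $g$ acts trivially on $\Alb(Y)$ if $\alb_Y\circ g=\alb_Y$. The map $\alb_Y$ is a fibration \cite[\S4]{Amb05}, so $q(Y)\le\dim Y$.

\subsection{Generic fibers}\label{subsec: generic}

Let $K=\Cc(Z)$. In (4) and (5), the generic fiber of $f$ means any smooth projective model of $\Cc(X)$ over $K$. Its Albanese torsor is a torsor under an abelian variety $A$ over $K$. The \emph{period} is the order of its class in $H^1(K,A)$. The base $R$ of the maximal rationally connected (MRC) fibration of the generic fiber is defined over $K$ up to birational equivalence, and it has the same Albanese torsor.

\begin{definition}\label{def: reduction}
The variety $R$ has \emph{potentially klt reduction} if every divisorial valuation of $K$ extends to a valuation ring $\Oo'$ of a finite extension $K'$ for which there is a normal scheme $\Yy$, flat and projective over $\Oo'$, such that
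\begin{enumerate}
\item the generic fiber of $\Yy$ is birational to $R_{K'}$,
\item $K_\Yy\sim_\Qq0$, and
\item the scheme-theoretic special fiber $\Yy_0$ is normal and klt.
\end{enumerate}
\end{definition}

These conditions are preserved by further finite base change. By inversion of adjunction, $(\Yy,\Yy_0)$ is plt.

\subsection{Canonical bundle formula}

Let $(X,B)$ be a projective klt pair and $f\colon X\to Z$ a fibration with $K_X+B\sim_\Qq0/Z$. The canonical bundle formula
\[
K_X+B\sim_\Qq f^*(K_Z+B_Z+\Mm_Z)
\]
defines a generalized klt pair on $Z$. A prime divisor $E$ over $X$ \emph{lies above} a prime divisor $P$ over $Z$ if $\ord_E|_{\Cc(Z)}=m_E\ord_P$ for an integer $m_E>0$. By the definition of the divisorial part, the generalized log discrepancy of $P$ is
\begin{equation}\label{eq: lambda}
\lambda_P(X,B)=\min_{E\text{ above }P}\frac{a(E,X,B)}{m_E}.
\end{equation}
If $\dim X$ is fixed and the coefficients of $B$ lie in a DCC set, then those of $B_Z$ lie in a fixed DCC set \cite[Theorem 1.1]{HMX14}. On a sufficiently high model, $\Mm$ is nef and abundant. Moreover, $K_Z+B_Z+\Mm_Z\sim_\Qq K_Z+\Delta$ for a klt pair $(Z,\Delta)$ \cite[Theorems 3.3 and 0.2]{Amb05}.

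\begin{lemma}\label{le: descend}
Suppose that $f$ factors into fibrations $X\to X_1\to Z$, and that the generalized pair induced on $X_1$ is $\delta$-lc. Then there is a $\frac\delta2$-lc pair $(X_1,\Delta_1)$ with $K_{X_1}+\Delta_1\sim_\Qq0/Z$ such that $\lambda_P(X,B)\ge\lambda_P(X_1,\Delta_1)$ for all $P$ over $Z$.
\end{lemma}

\begin{proof}
Let $B'$ and $M'$ be the divisorial and moduli parts on a high log resolution $X_1'$ of $X_1$. As $M'$ is nef and abundant, there is $0\le N\sim_\Qq M'$ such that $(X_1',B'+N)$ is $\frac\delta2$-lc. Let $\Delta_1$ be the pushforward of $B'+N$. Then $a(P_1,X_1,\Delta_1)\le\lambda_{P_1}(X,B)$ for every $P_1$ over $X_1$. Every $E$ above $P$ lies above some $P_1$ which lies above $P$, and the multiplicities multiply. Now use \eqref{eq: lambda}.
\end{proof}

\subsection{Calabi--Yau fibrations and abelian varieties}\label{subsec: inputs}

\begin{theorem}\label{thm: inputs}
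Fix $n\in\Nn$ and a DCC set $\Ii\subset[0,1]\cap\Qq$. Let $(X,B)$ be a projective klt pair of dimension $n$ with coefficients in $\Ii$.
\begin{enumerate}
\item \cite[Theorem 11.1]{OAI26a} If $K_X+B$ is pseudo-effective, then $(X,B)$ has a good minimal model.
\item \cite[Theorem 1.2]{OAI26b} If $K_X+B\sim_\Qq0$, then $r(K_X+B)\sim0$ for a bounded $r>0$.
\item \cite[Corollary 1.5]{HLS26}, \cite{OAI26d} If $B=0$ and $K_X\sim0$, then each birational automorphism of $X$ acts on $H^0(X,K_X)$ by a root of unity of bounded order.
\item \cite[Theorem 1.6]{HLS26} together with (2); see also \cite{OAI26c}. If $X\to Z$ is a fibration with $K_X+B\sim_\Qq0/Z$, then the moduli part can be chosen so that $p\Mm$ is b-Cartier for a bounded $p>0$.
\item \cite[Theorem 1.7(ii)]{HLS26} Suppose that $B=0$, $K_X\sim0$, and $X\to Z$ is a fibration with $Z$ rationally connected and $0<\dim Z<n$. Then $Z$ is isomorphic in codimension one to a normal projective variety in a bounded family.
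\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.1 and 1.9]{Bir23}}]\label{thm: Birkar}
Let $(X,B)$ be an $\ep$-lc pair of dimension $d$, and $X\to Z$ a fibration with $K_X+B\sim_\Qq0/Z$. Suppose that $-K_X$ is big over $Z$, or that some integral divisor on $X$ has volume in $(0,u]$ on the general fiber. Then the generalized pair on $Z$ is $\delta$-lc for some $\delta=\delta(d,u,\ep)>0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{LY26}}]\label{thm: torsion}
Let $A$ be an abelian variety over $\Cc(\Pp^1)$ with trivial trace over $\Cc$. Then the order of a torsion point of $A(\Cc(\Pp^1))$ is bounded in terms of $\dim A$.
\end{theorem}

\subsection{Local positivity}

Let $L$ be an ample $\Qq$-divisor on a normal projective variety $V$ of dimension $n$, and let $x\in V$ be very general. We write $\sigma(L)$ for the Seshadri constant of $L$ at $x$. We write $\gamma(L)$ for the supremum of $\ord_x(s)/k$ over the non-zero sections $s$ of the Cartier multiples $kL$. We have
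\begin{equation}\label{eq: minima}
L^n\le\gamma(L)^n,\qquad L^n\le c_n\,\sigma(L)\,\gamma(L)^{n-1},
\end{equation}
where $c_n$ depends only on $n$. The first inequality is a dimension count. The second follows from the comparison of the volume with the product of the successive minima \cite{AI20}.

Every subvariety $S$ through $x$ satisfies $L^{\dim S}\cdot S\ge\sigma(L)^{\dim S}$. If $0<a<\sigma(L)$ is rational, then $kL$ separates $ak$-jets at $x$ for all large and divisible $k$. See \cite[\S5.1]{Laz04} for these two facts.

\section{Proofs of the theorems and the corollary}\label{sec: proofs}

\subsection{The counterexamples}

\begin{proof}[Proof of Theorem \ref{thm: counter}]
\noindent Step 1. A cyclic cover of a fixed surface.

Let $C$ be a curve of genus two, and let $h$ be a rational function of degree two on $C$ with simple zeros and poles. Let $\Sigma\subset C$ consist of these four points. Put $Z_0=C\times C$, $D=\Sigma\times C+C\times\Sigma$ and $h_i=\pr_i^*h$.

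Consider the real numbers whose Hirzebruch--Jung continued fraction $[b_1,b_2,\dots]$ begins with $b_1=\dots=b_\ell=3$. They contain a non-empty open interval. So for every sufficiently large prime $n$ there is an integer $a$ with $0<a<n$ such that $n/a$ has this property.

Let $\bar S$ be the normalization of $Z_0$ in the field extension $w^n=h_1h_2^{n-a}$. It is a $\mu_n$-cover of $Z_0$, totally ramified along $D$ and \'etale elsewhere. It has cyclic quotient singularities over the nodes of $D$, and $K_{\bar S}$ is the pullback of $K_{Z_0}+(1-\frac1n)D$. Let $S\to\bar S$ be the minimal resolution. Over a point where $h_1=h_2=0$, its exceptional locus is a chain of rational curves with self-intersections $-b_1,-b_2,\dots$, where $n/a=[b_1,b_2,\dots]$ \cite[III.5]{BHPV04}.

The surface $S$ dominates $Z_0$, so it is of general type. Since $Z_0$ contains no rational curve, every rational curve on $S$ is exceptional over $\bar S$. Hence $S$ is minimal. The divisor $K_S$ differs from the pullback of $K_{\bar S}$ by an exceptional divisor, so
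\begin{equation}\label{eq: 72}
K_S^2\le K_{\bar S}^2=2n\Bigl(2+4\Bigl(1-\frac1n\Bigr)\Bigr)^2<72n.
\end{equation}

\medskip
\noindent Step 2. The base.

The action of $\mu_n$ lifts to $S$ and descends to its canonical model $S^{\rm can}$. Put $Z=S^{\rm can}/\mu_n$. The map $S\to S^{\rm can}$ contracts only $(-2)$-curves, so there is a birational morphism $Z\to Z_0$. The group $\mu_n$ preserves the chain of Step 1. As $n$ is odd, it preserves each curve of that chain. Therefore the first $\ell$ curves give $\ell$ distinct curves on $Z$ which are exceptional over $Z_0$. The surface $Z$ has quotient singularities, so it is $\Qq$-factorial. Thus $\rho(Z)\ge\ell$.

\medskip
\noindent Step 3. The total space.

The group $\Aut^0(F,B_F)$ is an abelian variety which acts transitively on $\Alb(F)$; see \cite[\S4]{Amb05} and \cite{Xu20}. (If $F$ is an abelian variety, this is obvious.) Since $q(F)>0$, for every large prime $n$ this group has an element of order $n$ which acts on $\Alb(F)$ by a non-zero translation. This gives a free action of $\mu_n$ on $(F,B_F)$. Using the diagonal action, define
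\[
(X,B)=(S\times F,\ S\times B_F)/\mu_n.
\]
The quotient map is \'etale, which gives (1) for $k=2$. The pullback of $K_X+B$ is $\Qq$-linearly equivalent to $\pr_1^*K_S$. Hence $K_X+B$ is semi-ample, and for sufficiently divisible $m$,
\[
H^0(X,m(K_X+B))=H^0(S,mK_S)^{\mu_n}.
\]
So the Iitaka fibration is the natural map $X\to Z$, and its general fiber is $(F,B_F)$. By \eqref{eq: 72}, $\Ivol(K_X+B)=K_S^2/n<72$. This proves the case $k=2$.

For $k>2$, take the product with $C^{k-2}$. The base becomes $Z\times C^{k-2}$, and the Iitaka volume is multiplied by $2^{k-3}k!$.

For the last assertion, let $F$ be an abelian variety of dimension $d-k$. The bases have unbounded second Betti numbers, so they are not bounded.
\end{proof}

\subsection{Singularities and boundedness of the base}

We use the following proposition, whose proof is postponed to Section \ref{subsec: key}.

\begin{proposition}\label{prop: key}
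Let $Y$ be a projective klt variety of dimension $n$ with $K_Y\sim_\Qq0$. Let $g$ be a crepant birational automorphism of finite order which acts trivially on $\Alb(Y)$. Then the order of $g$ is bounded in terms of $n$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: sing}]
Fix a prime divisor $P$ over $Z$, and put $K=\Cc(Z)$. We have to bound $\lambda_P(X,B)$ from below.

\medskip
\noindent Step 1. Reduction to non-uniruled fibers.

Replace $(X,B)$ by a crepant model with $X$ terminal and $\Qq$-factorial \cite[Corollary 1.4.3]{BCHM10}. If the general fiber of $f$ is uniruled, then $K_X$ is not pseudo-effective over $Z$. A $K_X$-MMP over $Z$ then ends with a Mori fiber space $X'\to X_1$. This MMP is crepant for $K_X+B$. By Theorem \ref{thm: Birkar} and Lemma \ref{le: descend}, we may replace $(X,B)$ by a pair on $X_1$, and $\ep$ by a positive number depending only on $d$ and $\ep$.

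After at most $d$ repetitions we obtain a fibration $h\colon Y\to Z$ and a $\delta_1$-lc pair $(Y,\Delta)$, where $\delta_1=\delta_1(d,\ep)>0$. Here $Y$ is terminal, the general fiber of $h$ is not uniruled, and
\[
K_Y+\Delta\sim_\Qq0/Z,\qquad\lambda_P(X,B)\ge\lambda_P(Y,\Delta).
\]
The general fibers of $X\dto Y$ are rationally connected by \cite{GHS03}. So the generic fiber $Y_K$ is a model of the MRC base in (5). Its canonical divisor is pseudo-effective by \cite{BDPP13}. Hence $\Delta$ is vertical and $K_{Y_K}\sim_\Qq0$. If $h$ is birational, then $\lambda_P(Y,\Delta)\ge\delta_1$. So we assume that $\dim Y>\dim Z$.

\medskip
\noindent Step 2. The divisor computing $\lambda_P(Y,\Delta)$.

Choose a generator $\theta$ of $rK_{Y_K}$ with $r$ even, and a non-zero rational top form $\eta$ on $Z$. Then $\Omega=\theta\otimes\eta^{\otimes r}$ is a rational $r$-canonical form on $Y$. Let $t\in K$ be a uniformizer at $P$. Let $w$ be a normalized divisorial valuation of a finite extension of $\Cc(Y)$ which lies above $P$. As in \cite{MN15}, put
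\[
\wt(w)=\frac{1+\frac1r\ord_w\Omega}{w(t)}.
\]
By the Hurwitz formula, $\wt$ does not change when we extend a valuation to a finite extension of fields.

The divisor $\frac1r\dv\Omega+\Delta$ is vertical and $\Qq$-linearly trivial over $Z$. So it equals $h^*D'$ for a $\Qq$-Cartier divisor $D'$ on $Z$. For every $E$ above $P$ we get
\[
a(E,Y,\Delta)/m_E=\wt(\ord_E)-\ord_PD'.
\]
Thus $E$ attains the minimum in \eqref{eq: lambda} if and only if it minimizes $\wt$.

Take $K'$, $\Oo'$ and $\Yy$ as in Definition \ref{def: reduction}. After enlarging $K'$, we may assume that $\Yy$ has a section and that $K'/K$ is Galois. Let $\Gamma$ be the inertia group of $\Oo'$. It is cyclic, and its order $e$ is the ramification index. As $Y_K$ is terminal, $\theta$ is regular on the generic fiber of $\Yy$. It has no zeros there, because $K_\Yy\sim_\Qq0$. Hence $\frac1r\dv\Omega+\Yy_0=c\Yy_0$ on $\Yy$ for some $c\in\frac1r\Zz$. For $w$ above $\Oo'$, this gives
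\[
\wt(w)=\frac ce+\frac{a(w,\Yy,\Yy_0)}{w(t)}.
\]
Since $(\Yy,\Yy_0)$ is plt, $w_0=\ord_{\Yy_0}$ is the unique minimizer above $\Oo'$.

Every divisor over $Y$ above $P$ has an extension above $\Oo'$, because $K'/K$ is Galois. So the restriction of $w_0$ to $\Cc(Y)$ defines a divisor $E$ with
\[
\lambda_P(Y,\Delta)=a(E,Y,\Delta)/m_E\ge\delta_1/m_E.
\]
It remains to bound $m_E$.

\medskip
\noindent Step 3. The multiplicity $m_E$ as the order of an automorphism.

The group $\Gamma$ acts on $\Cc(Y)\otimes_KK'$. It fixes $\Omega$ and $t$ and preserves $\Oo'$. By uniqueness it preserves $w_0$. So it acts birationally on $\Yy_0$, over the residue field $k'$ of $\Oo'$. The kernel of this action is the inertia group of $w_0$ over $E$, which has order $w_0(t)/\ord_E(t)=e/m_E$. Therefore a generator of $\Gamma$ induces a birational automorphism $g$ of $\Yy_0$ of order exactly $m_E$.

Let $s$ be a uniformizer of $\Oo'$. The form $s^{-rc}\Omega$ generates $r(K_\Yy+\Yy_0)$, so its residue generates $rK_{\Yy_0}$. The map $g$ multiplies this residue by an element of $k'$. Hence $g$ is crepant.

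\medskip
\noindent Step 4. The action on the Albanese variety.

Both fibers of $\Yy$ are geometrically normal with rational singularities, so they have the same $h^1(\Oo)$ \cite{KK10}. Hence $\Pic^0_{\Yy/\Oo'}$ is an abelian scheme \cite[\S5]{Kle05}. Let $\Aa$ be its dual. The section of $\Yy$ gives a morphism $\alb\colon\Yy\to\Aa$ which is the Albanese map on each fiber. If $A$ is the Albanese variety of $Y_K$, then $\Aa$ is the N\'eron model of $A_{K'}$. So $\Gamma$ acts on $\Aa$, and it acts on the special fiber $\Aa_0$ by group automorphisms. By Minkowski's theorem, the order $b$ of this last action is bounded.

Let $u'\le u$ be the period. The $u'$-th multiple of the Albanese torsor is trivial. So there is a map $\alpha\colon Y_K\to A$ over $K$ which equals $u'\alb+\,a_0$ over $K'$, for some $a_0\in A(K')=\Aa(\Oo')$. This formula extends $\alpha$ to $\Yy$, and $\alpha$ is $\Gamma$-equivariant. On $\Yy_0$ we obtain
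\[
u'(\alb\circ g^b-\alb)=0.
\]
Thus $g^b$ acts on $\Alb(\Yy_0)$ as the translation by a $u'$-torsion point, and $g^{bu'}$ acts trivially.

The algebraic closure of $k'$ is isomorphic to $\Cc$. So Proposition \ref{prop: key} applies to $g^{bu'}$ on the geometric special fiber, and $m_E$ is bounded in terms of $d$ and $u$.
\end{proof}

The next lemma is essentially due to Birkar \cite{Bir21}, whose Theorem 1.3 treats a fixed volume. We give the proof in the form that we need.

\begin{lemma}\label{le: bounded}
Fix $k,p\in\Nn$, $\delta,v\in\Qq_{>0}$ and a DCC set $\Jj\subset[0,1]\cap\Qq$. Let $(Z,B_Z+\Mm)$ be a projective generalized $\delta$-lc pair of dimension $k$ such that the coefficients of $B_Z$ are in $\Jj$ and $p\Mm$ is b-Cartier. Suppose that $D=K_Z+B_Z+\Mm_Z$ is ample with $D^k<v$. Then $Z$ belongs to a bounded family.
\end{lemma}

\begin{proof}
If $k=1$, then $\deg K_Z<v$. So assume that $k\ge2$, $\delta\le\frac12$ and $0\in\Jj$. By \cite[Theorem 1.2]{Bir21}, there are a log smooth pair $(\bar Z,\bar\Sigma)$ in a bounded family, with $\bar\Sigma$ reduced, and a birational map $\bar Z\dto Z$ such that:
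\begin{itemize}
\item $\bar\Sigma$ contains the exceptional divisors and the strict transform of $B_Z$;
\item $\Mm$ descends to a divisor $\bar M$ on $\bar Z$;
\item $H-\bar M$ is pseudo-effective for a very ample divisor $H\le\bar\Sigma$.
\end{itemize}
Let $\alpha\colon W\to Z$ and $\beta\colon W\to\bar Z$ be a common resolution, and write $\alpha^*D=K_W+B_W+\beta^*\bar M$. Then $\beta_*B_W\le(1-\delta)\bar\Sigma$. The negativity lemma gives $\alpha^*D\le\beta^*\beta_*\alpha^*D$. Hence $c\beta^*H-\alpha^*D$ is pseudo-effective for a bounded $c$.

By \cite[Theorem 1.3]{BZ16}, there is a fixed multiple $m$ of $p$ such that $|\lfloor mD\rfloor|$ is birational. We may assume that its movable part $A$ on $W$ is free. Let $H'\in|\beta^*H|$ be general. Then $A^{k-1}\cdot H'\le(mc)^{k-1}H^k$. For $l\ge1$ we have
\[
h^0(W,lA)\ge\binom{l+k}{k},\qquad h^0(H',lA|_{H'})\le l^{k-1}A^{k-1}\cdot H'+k-1,
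\]
where the second inequality is Matsusaka's bound for nef and big divisors \cite[VI.2.15]{Kol96}. So $lA-H'$ has a section for a fixed $l$. With $m'=lm$ we get $m'\alpha^*D\sim\beta^*H+E$ for some $E\ge0$. The coefficients of $\alpha_*E$ lie in the DCC set $(m'\Jj+\Zz)\cap[0,\infty)$. The $H$-degree of $\beta_*E$ is bounded, so its multiplicity at every point is at most a fixed number $\mu$.

Fix a rational $t>0$ with $t\mu\le\frac\delta2$. As $p\bar M$ is nef and Cartier, Kodaira vanishing and Castelnuovo--Mumford regularity give a fixed $r\ge2$ such that $|r(\bar M+tH)|$ is free. Let $N$ be a general member, and put
\[
\Theta_W=B_W+tE+\tfrac1r\beta^*N,\qquad\Theta=\alpha_*\Theta_W.
\]
Then $K_W+\Theta_W\sim_\Qq(1+tm')\alpha^*D$. So $K_W+\Theta_W=\alpha^*(K_Z+\Theta)$, and by the negativity lemma this divisor is at most $\beta^*(K_{\bar Z}+\beta_*\Theta_W)$. Moreover,
\[
\beta_*\Theta_W\le(1-\delta)(\bar\Sigma+N)+t\beta_*E.
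\]
The pairs $(\bar Z,\bar\Sigma+N)$ and $(\bar Z,\frac1\mu\beta_*E)$ are lc. Hence every prime divisor $P$ over $Z$ satisfies
\[
a(P,Z,\Theta)\ge(\delta-t\mu)\,a(P,\bar Z,0)\ge\delta/2.
\]
Thus $(Z,\Theta)$ is a $\frac\delta2$-lc pair with coefficients in a fixed DCC set, and $K_Z+\Theta$ is ample with bounded volume. The case $\dim Z=d$ of Conjecture \ref{conj: Li}, which is known by \cite[Theorems 1.3 and 1.6]{HMX14}, shows that $Z$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}]
By Theorem \ref{thm: inputs}(1), we may replace $(X,B)$ by a good minimal model. This preserves (1)--(5). Now $f$ is a fibration and $K_X+B\sim_\Qq f^*(K_Z+B_Z+\Mm_Z)$, where $K_Z+B_Z+\Mm_Z$ is ample of volume $\Ivol(K_X+B)<v$. The coefficients of $B_Z$ lie in a fixed DCC set. By Theorem \ref{thm: inputs}(4), $p\Mm$ is b-Cartier for a fixed $p$. By Theorem \ref{thm: sing}, the generalized pair is $\delta$-lc for a fixed $\delta>0$. So Lemma \ref{le: bounded} applies.
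\end{proof}

\begin{proof}[Proof of Corollary \ref{cor: dichotomy}]
Suppose that $f$ has constant fiber $F$ with $q(F)=0$. Then (4) holds with $u=1$. After a finite extension, the MRC base of the generic fiber is birational to the base change of the MRC base of $F$. The latter has Kodaira dimension zero, by Step 1 of the proof of Theorem \ref{thm: sing} applied to a good minimal model of $(X,B)$. So it has a terminal model $R_0$ with $K_{R_0}\sim_\Qq0$. The schemes $R_0\times\spec\Oo'$ verify (5), and Theorem \ref{thm: main} applies.

If $q(F)>0$, the fibrations constructed for Theorem \ref{thm: counter} have constant fiber $F$ and unbounded bases.
\end{proof}

\subsection{Proof of Proposition \ref{prop: key}}\label{subsec: key}

We begin with the equivariant variant of \cite[Lemma 3.2]{HLS26}. Its proof uses the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{EKL95}.

\begin{lemma}\label{le: fibration}
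For each $n\ge2$ there is $C>0$ with the following property. Let $W$ be a projective terminal $n$-fold with $K_W\sim0$. Let $\pi\colon W\to V$ be the quotient by a finite group $G\subset\Aut(W)$, and let $L$ be an ample $\Qq$-divisor on $V$ with $\gamma(L)^n>CL^n$. Then there is a dominant rational map $\phi\colon V\dto T$ to a projective variety, with $0<\dim T<n$, such that:
\begin{enumerate}
\item the closure $S$ of a general fiber is irreducible and, with $s=\dim S$,
\[
L^s\cdot S\le CL^n/\gamma(L)^{n-s};
\]
\item if the strict transform $M$ on $W$ of a general hyperplane section of $T$ is $\Qq$-Cartier, then it is not big.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\gamma=\gamma(L)$. Choose $k$ such that $kL$ is Cartier, $\gamma k\ge2^{n+1}$, and at a general point some non-zero section of $kL$ vanishes to order at least $\gamma k/2$. For a smooth point $x$, let $\Ee_j(x)\subset H^0(V,kL)$ be the space of sections vanishing to order at least $j$ at $x$. Let $\Bs_j(x)$ be its base locus. We work over a smooth dense open set $V^\circ$ on which the $\Ee_j$ are vector bundles and $d(j)=\dim_x\Bs_j(x)$ does not depend on $x$. We shrink $V^\circ$ when necessary.

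We use B\'ezout's inequality in the following form. Suppose that $S$ is an $s$-dimensional component of the base locus of a subsystem of $|kL|$, that $S$ meets $V^\circ$, and that all members have multiplicity at least $j$ along $S$. Then
\begin{equation}\label{eq: Bezout}
j^{n-s}\,L^s\cdot S\le k^{n-s}L^n.
\end{equation}
To see this, intersect with $n-s$ general members one at a time, each time keeping only the components that contain $S$.

\medskip
\noindent Step 1. The map $\phi$.

Put $j_0=\lfloor\gamma k/2^n\rfloor\ge\gamma k/2^{n+1}$. If $C\ge2^{n(n+1)}$, then $j_0^n>k^nL^n$. So \eqref{eq: Bezout} with $s=0$ shows that $d(j_0)>0$. Thus
\[
1\le d(j_0)\le d(2j_0)\le\dots\le d(2^{n-1}j_0)\le n-1.
\]
Hence there is $j\ge j_0$ with $d(j)=d(2j)=s$ and $0<s<n$.

We claim that if $x,y\in V^\circ$ and $y$ lies on a component of $\Bs_j(x)$ through $x$, then
\begin{equation}\label{eq: diff}
\Ee_{2j}(x)\subset\Ee_j(y),\quad\text{and hence}\quad\Bs_j(y)\subset\Bs_{2j}(x).
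\end{equation}
Indeed, after shrinking $V^\circ$, the point $(x,y)$ lies on a component $\mathcal S$ of the relative base locus of $\Ee_j$ in $V^\circ\times V$ which contains the diagonal. In particular, $\mathcal S$ dominates the second factor. Take a local section of the bundle $\Ee_{2j}$. Its derivatives of order at most $j$ in the first variable are local sections of $\Ee_j$, so they vanish on $\mathcal S$. At a general point of $\mathcal S$, the directions of the first factor span the normal space. So the section has multiplicity at least $j$ along $\mathcal S$, as in \cite[Proposition 2.3]{EKL95}. This proves \eqref{eq: diff}.

Consider the pairs $(x,S)$, where $x\in V^\circ$ and $S$ is an $s$-dimensional component of $\Bs_j(x)$ through $x$. We may assume that they form a finite \'etale cover $\Uu\to V^\circ$, over which the varieties $S$ form a flat family. Fix $(x,S)\in\Uu$, and let $\Uu'$ be an irreducible component of the preimage of $S\cap V^\circ$. The closure of the union of the $S'$ with $(y,S')\in\Uu'$ is irreducible and contains $S$. By \eqref{eq: diff} it lies in $\Bs_{2j}(x)$, which has dimension $s$ at $x$. So this closure is $S$.

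Therefore $S'=S$ whenever $(y,S')\in\Uu$ and $y\in S$. Taking $y=x$, we see that $S=S_x$ is determined by $x$. The map $x\mapsto[S_x]$ to the Chow variety has the sets $S_x\cap V^\circ$ as its fibers. Let $\phi$ be this map, and let $T$ be the closure of its image.

The variety $S$ is a component of $\Bs_{2j}(x)$. By \eqref{eq: diff}, the members of $\Ee_{2j}(x)$ have multiplicity at least $j$ along $S$. Since $k/j\le2^{n+1}/\gamma$, the inequality \eqref{eq: Bezout} gives (1).

\medskip
\noindent Step 2. The fibers on $W$ are not of general type.

Let $\tilde S$ be a component of $\pi^{-1}(S)$ for a general $S$, and let $G_S$ be its stabilizer. The map $\pi$ is \'etale at the generic point of $\tilde S$. So $G_S$ acts faithfully on $\tilde S$, and $\tilde S\to S$ has degree $|G_S|$.

At the generic point of $S$, the base ideal of $\Ee_{2j}(x)$ has log canonical threshold $c\le n/j$. Averaging general members, we find $0\le D\sim_\Qq ckL$ such that $(W,\pi^*D)$ is lc at the generic point of $\tilde S$ and has $\tilde S$ as an lc center. We apply adjunction \cite[Theorem 1.1]{FH23}. It says that, on the normalization of $\tilde S$, the restriction of $K_W+\pi^*D$ is the sum of a canonical divisor, an effective divisor and the pushforward of a nef divisor. For a resolution $S'$ of $\tilde S$ we therefore have
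\[
\vol(K_{S'})\le(ck)^s\,|G_S|\,L^s\cdot S\le|G_S|\,n^s(k/j)^nL^n\le|G_S|\,\frac{n^n2^{n(n+1)}}{C}.
\]
If $S'$ is of general type, then $\vol(K_{S'})/|G_S|$ is at least a positive constant depending only on $s$ \cite[Theorem 1.1]{HMX13}. So for large $C$, the variety $S'$ is not of general type.

\medskip
\noindent Step 3. Proof of (2).

Let $\mu\colon W'\to W$ be a resolution on which the map to $T$ is a morphism. Then $\mu^*M$ is the pullback of a hyperplane section plus a $\mu$-exceptional divisor $E$. Since $W$ is terminal and $K_W\sim0$, the divisor $K_{W'}-aE$ is $\Qq$-linearly equivalent to an effective exceptional divisor for a small $a>0$. Suppose that $M$ is big, and let $S'$ be a component of a general fiber of $W'\to T$. Then $E|_{S'}\sim_\Qq\mu^*M|_{S'}$ is big. So $K_{S'}=K_{W'}|_{S'}$ is big, which contradicts Step 2.
\end{proof}

The next lemma treats the case in which there is no fibration to use in the induction. It adapts the diagonal argument of \cite{OAI26b}.

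\begin{lemma}\label{le: core}
Let $Y$ be a projective terminal variety of dimension $n\ge2$ with $K_Y\sim0$ and $q(Y)=0$. Let $G\subset\Aut(Y)$ be a cyclic group of order $N$ which acts trivially on $H^0(Y,K_Y)$. Suppose that $V=Y/G$ is $\Qq$-factorial, and that every divisor on $V$ of positive Iitaka dimension is big. Then $N$ is bounded in terms of $n$.
\end{lemma}

\begin{proof}
Below, $C_1,C_2,\dots$ are positive constants depending only on $n$. The quotient map $\pi\colon Y\to V$ is \'etale in codimension one, and $V$ is canonical with $K_V\sim0$. Choose an ample $\Qq$-divisor $L$ on $V$ with $1\le L^n\le2$. By the assumption on $V$, conclusion (2) of Lemma \ref{le: fibration} cannot hold. Hence that lemma and \eqref{eq: minima} give
\begin{equation}\label{eq: V}
\gamma(L)\le C_1,\qquad\sigma(L)\ge1/C_2.
\end{equation}

Let $Q=(Y\times Y)/G$, with the diagonal action. Let $L_Q$ be the pullback of $\pr_1^*L+\pr_2^*L$ under the finite map $Q\to V\times V$, and let $\tilde L$ be its pullback to $Y\times Y$. Then
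\[
N\le L_Q^{2n}=\tbinom{2n}{n}N(L^n)^2\le4^{n+1}N.
\]

\medskip
\noindent Step 1. Either $N$ is bounded, or $\sigma(L_Q)\ge N^{1/2n}/C_3$.

Let $C$ be the constant of Lemma \ref{le: fibration} in dimension $2n$. If $\gamma(L_Q)^{2n}\le CL_Q^{2n}$, then the second alternative follows from \eqref{eq: minima}. Otherwise, apply the lemma to the terminal variety $Y\times Y$, and let $\phi$, $S$ and $M$ be as there.

Since $q(Y)=0$, we have $\Cl(Y\times Y)=\Cl(Y)\oplus\Cl(Y)$. Write $M\sim\pr_1^*M_1+\pr_2^*M_2$. The classes $M_i$ are $G$-invariant, so they are $\Qq$-linearly equivalent to pullbacks from $V$. In particular, $M$ is $\Qq$-Cartier, and so it is not big. We have $H^0(M)=H^0(M_1)\otimes H^0(M_2)$, and $|M|$ has no fixed component. So each $|M_i|$ is non-empty and has no fixed component. By assumption, each $M_i$ is therefore either trivial or big. They are not both big, so we may assume that $M_2\sim0$.

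Thus $Y\times Y\dto T$ factors through $\pr_1$. A component of the preimage of a very general $S$ has the form $S_1\times Y$. The degrees of $S_1\times Y\to S$ and $S_1\to\pi(S_1)$ both equal the order of the stabilizer of $S_1$. Put $s_1=\dim S_1$ and $s=s_1+n<2n$. By \eqref{eq: V},
\[
L_Q^s\cdot S\ge\bigl(L^{s_1}\cdot\pi(S_1)\bigr)\,NL^n\ge N/C_2^{s_1}.
\]
On the other hand, Lemma \ref{le: fibration}(1) gives $L_Q^s\cdot S\le4^{n+1}CN/\gamma(L_Q)^{2n-s}$. So $\gamma(L_Q)$ is bounded. Hence $N\le L_Q^{2n}\le\gamma(L_Q)^{2n}$ is bounded.

\medskip
\noindent Step 2. Counting symmetric differentials.

Let $V^\circ$ be the smooth locus of $V$. By purity, $\pi$ is \'etale over $V^\circ$. We claim that for all large and divisible $k$ and all $j\ge0$,
\begin{equation}\label{eq: count}
h^0\bigl(V^\circ,\Sym^j\Omega_V\otimes\Oo(2kL)\bigr)\le2^{n+2}k^n\,\rk\Sym^j\Omega_V.
\end{equation}
Fix a large and divisible $b$. Let $\Gamma\subset V^\circ$ be the intersection of $n-1$ general members of $|bL|$. As $V$ is not uniruled, $\Omega_V|_\Gamma$ is nef \cite{Miy87}. It has degree zero, so $\Ee=\Sym^j\Omega_V|_\Gamma$ is semistable of degree zero.

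Filter the sections in \eqref{eq: count} by their order $i$ of vanishing along $\Gamma$. The $i$-th graded piece embeds into $\binom{i+n-2}{n-2}$ copies of $H^0(\Gamma,\Ee\otimes\Oo((2k-ib)L))$. By semistability, this space is zero for $ib>2k$, and otherwise it has dimension at most $(2kb^{n-1}L^n+1)\rk\Ee$. The total is at most
\[
\binom{\lfloor2k/b\rfloor+n-1}{n-1}(2kb^{n-1}L^n+1)\rk\Ee.
\]
As $L^n\le2$, this proves \eqref{eq: count} for large $k$, uniformly in $j$.

\medskip
\noindent Step 3. The number $\sigma(L_Q)$ is bounded.

Let $a$ be a rational number with $0<a<\sigma(L_Q)$ and $a^n\ge2^{2n+3}(2n)!$. It suffices to show that $a\le2C_1$.

Take $k$ large and divisible. Put $m=ak$ and $R=\binom{m+2n}{2n}$. There is an $R$-dimensional space $U\subset H^0(Y\times Y,k\tilde L)^G$ which maps isomorphically onto the $m$-jets at a general point. Over the smooth locus of $Y\times Y$, take the determinant of the map from $U$ to the bundle of $m$-jets of $k\tilde L$. Since the canonical bundle is trivial, we get a non-zero section $\Psi$ of $Rk\tilde L$. It extends to $Y\times Y$ by normality. In local coordinates, and up to a unit,
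\[
\Psi=\det(\partial^\alpha s_i)_{|\alpha|\le m,\ 1\le i\le R}
\]
for any basis $s_1,\dots,s_R$ of $U$.

Fix $g\in G$, and let $\Delta_g=\{(y,gy)\}$ be its graph. As $G$ is abelian, the diagonal action preserves $\Delta_g$. Identify $\Delta_g$ with $Y$. Over $V^\circ$, its conormal bundle is then $\pi^*\Omega_V$, and $k\tilde L$ restricts to $\pi^*(2kL)$. Both identifications are $G$-equivariant. So if a section in $U$ has order $j$ along $\Delta_g$, its leading term lies in the space \eqref{eq: count}. Hence the sections of order at least $2m$ along $\Delta_g$ form a subspace of $U$ of codimension at most
\[
2^{n+2}k^n\binom{2m+n-1}{n}\le2^{2n+2}k^nm^n\le\frac{m^{2n}}{2\,(2n)!}\le\frac R2.
\]
Choose a basis of $U$ with at least $R/2$ members in this subspace. The corresponding columns of the matrix vanish to order at least $m$ along $\Delta_g$. So $\Psi$ has multiplicity at least $mR/2$ along $\Delta_g$. Up to a scalar, $\Psi$ does not depend on the basis. So this holds for every $g\in G$ at once.

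Restrict $\Psi$ to $\{y\}\times Y$ for a very general $y$. We get a non-zero section of $\pi^*(RkL)$ which has order at least $mR/2$ at every point of the orbit of $y$. Its norm is a section of $NRkL$ of order at least $NmR/2$ at $\pi(y)$. Hence $a/2\le\gamma(L)\le C_1$.

Steps 1 and 3 together bound $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop: key}]
We use induction on $n$; the case $n=0$ is trivial. We may replace $g$ by a bounded power whenever we wish. Put $G=\langle g\rangle$.

\medskip
\noindent Step 1. Reduction to a volume preserving action on a terminal variety.

Let $Y'\to Y$ be the index one cover. Its group is $\mu_r$, where $r$ is bounded by Theorem \ref{thm: inputs}(2). The variety $Y'$ is canonical with $K_{Y'}\sim0$. As $g$ is crepant, it lifts to a birational automorphism $g'$ of finite order. The group $\mu_r$ is normalized by $g'$ and acts faithfully on $H^0(K_{Y'})$, so it commutes with $g'$.

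By Minkowski's theorem, we may assume that $g'$ acts on $\Alb(Y')$ as the translation by a point $b$. The map $\nu(y)=\sum_{\zeta\in\mu_r}\alb_{Y'}(\zeta y)$ descends to $Y$, so it factors through $\Alb(Y)$. Hence $\nu\circ g'=\nu$. But $\nu\circ g'=\nu+rb$. So $rb=0$, and $g'^r$ acts trivially on $\Alb(Y')$.

We may therefore assume that $Y$ is canonical with $K_Y\sim0$. By Theorem \ref{thm: inputs}(3), we may assume that $G$ acts trivially on $H^0(K_Y)$. Choose a smooth projective model on which $G$ acts regularly, and run a $G$-equivariant MMP with scaling. This corresponds to an MMP with scaling for the klt quotient pair, which terminates because that pair has a good minimal model. So we may assume that $Y$ is terminal, $G\subset\Aut(Y)$, and $V=Y/G$ is $\Qq$-factorial. The map $Y\to V$ is \'etale in codimension one, and $V$ is canonical with $K_V\sim0$.

If $q(Y)=0$ and every divisor on $V$ of positive Iitaka dimension is big, we conclude by Lemma \ref{le: core}. From now on we exclude this case.

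\medskip
\noindent Step 2. The choice of a fibration.

We show that, after changing the canonical model $Y$ and replacing $g$ by a bounded power, there is a $G$-invariant fibration $Y\to T$ with $\dim T>0$ such that
\begin{itemize}
\item[(a)] every holomorphic one-form on a resolution of $Y$ restricts to zero on a general fiber, and
\item[(b)] a resolution of $T$ has Kodaira dimension zero or is rationally connected.
\end{itemize}
If $q(Y)>0$, we take the Albanese map.

Suppose that $q(Y)=0$, so that (a) is automatic. Choose an effective divisor $M$ on $V$ with $0<\kappa(M)<n$ and with $\kappa(M)$ as small as possible. Let $V\dto V_1$ be a good minimal model of $(V,tM)$ for a small $t>0$. Let $V_1\to T_0$ be the fibration defined by the transform of $M$. The variety $V_1$ is $\Qq$-factorial and canonical, with $K_{V_1}\sim0$. The map $V\dto V_1$ extracts no divisor. So the normalization of $V_1$ in $\Cc(Y)$ is \'etale over $V_1$ in codimension one, and no divisor on $V_1$ has Iitaka dimension strictly between $0$ and $\dim T_0$.

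Replace $V$ by $V_1$, and $Y$ by this normalization. Let $Y\to T\to T_0$ be the Stein factorization. Then $T_0=T/\bar G$, where $\bar G$ is the image of $G$ in $\Aut(T)$. There is a klt pair $(T,\Delta)$ with $K_T+\Delta\sim_\Qq0$. We have to prove (b) and to bound $|\bar G|$.

The maximal rationally chain connected fibration $T\dto T'$ is almost holomorphic and $G$-equivariant \cite[IV.5]{Kol96}. Take an invariant ample divisor on an equivariant projective model of $T'$. Its transform on $Y$ is invariant and is trivial on a general fiber of $Y\dto T'$. So it gives a divisor on $V$ of Iitaka dimension $\dim T'$. By minimality, $\dim T'$ is $\dim T$ or $0$.

Suppose that $\dim T'=\dim T$. Then $T$ is not uniruled, so the canonical divisor of a resolution is pseudo-effective \cite{BDPP13}. This forces $\Delta=0$ and $T$ to be canonical, so (b) holds. Since $q(T)=0$ and $\dim T<n$, the induction hypothesis bounds $|\bar G|$.

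Suppose that $\dim T'=0$. Then $T$ is rationally connected by \cite{HM07}, and so is $T_0$. Consider the generalized klt pair $(T_0,B_{T_0}+\Mm)$ induced by $V\to T_0$. By Theorem \ref{thm: inputs}(4) and the global ACC for generalized pairs \cite[Theorem 1.6]{BZ16}, the coefficients of $B_{T_0}$ lie in a fixed finite subset of $[0,1)$. Let $e$ be the ramification index of $T\to T_0$ over a prime divisor $P$. Since $Y\to V$ is \'etale in codimension one, $e$ divides all multiplicities in the fiber of $V\to T_0$ over the generic point of $P$. So the coefficient of $P$ in $B_{T_0}$ is at least $1-\frac1e$, and $e$ is bounded.

As $\bar G$ is cyclic, the inertia groups of prime divisors therefore generate a subgroup $\bar G_0$ of bounded order. By Theorem \ref{thm: inputs}(5), $T_0$ is isomorphic in codimension one to a normal variety $\hat T$ in a bounded family. By purity, $\bar G/\bar G_0$ is a quotient of $H_1(\hat T_{\rm reg},\Zz)$. This group is finite, because a resolution of $\hat T$ has first Betti number zero and its exceptional divisors are numerically independent. There are finitely many possibilities for the group, so $|\bar G|$ is bounded.

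\medskip
\noindent Step 3. The action on the fibers.

Now $G$ acts faithfully on a general fiber $F$ of $Y\to T$. This fiber is canonical, with $K_F\sim0$ and $\dim F<n$. By the induction hypothesis, it suffices to show that a bounded power of $g$ acts trivially on $\Alb(F)$.

Take an equivariant resolution of $Y$. Let $T^\circ\subset T$ be a smooth dense open set over which it is smooth. Let $\Aa\to T^\circ$ be the relative Albanese scheme, and let $\Lambda$ be the first integral homology group of a fiber of $\Aa$. By (a) and Deligne's global invariant cycle theorem, the monodromy has no non-zero invariant vector in $\Lambda_\Qq^\vee$. A polarization identifies $\Lambda_\Qq^\vee$ with $\Lambda_\Qq$, so the same holds for $\Lambda_\Qq$.

By Minkowski's theorem, we may assume that $g$ acts trivially on $\Lambda$. Then $g$ acts on the relative Albanese torsor as the translation by a torsion section $\tau$ of $\Aa$. We can regard $\tau$ as a monodromy invariant element of $\Lambda_\Qq/\Lambda$. It remains to bound its order.

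Suppose that $T$ has Kodaira dimension zero. Since $F$ is a good minimal model, Kawamata's theorem \cite{Kaw85} gives $\operatorname{Var}(Y/T)\le\kappa(Y)=0$. So the monodromy group $\Pi\subset\mathrm{GL}(\Lambda)$ is finite, and its order is bounded. The endomorphism $\sum_{\rho\in\Pi}\rho$ of $\Lambda$ has invariant image, so it is zero. It sends $\tau$ to $|\Pi|\tau$. Hence $|\Pi|\tau=0$.

Suppose that $T$ is rationally connected. By \cite[Theorem 1.1]{Kol00}, there is a morphism from an open subset of $\Pp^1$ to $T^\circ$ which is surjective on algebraic fundamental groups. The pullback of $\Aa$ is an abelian variety over $\Cc(\Pp^1)$ whose Tate modules have no non-zero invariants. So it has trivial trace. The pullback of $\tau$ has the same order as $\tau$, and this order is bounded by Theorem \ref{thm: torsion}.
\end{proof}

\section{Further discussions}\label{sec: further}

Theorem \ref{thm: sing} can be combined with Birkar's theorem along a tower of fibrations. This gives a common generalization of Theorem \ref{thm: main} and the polarized case. It allows arbitrary degenerations in the polarized steps.

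\begin{corollary}\label{cor: tower}
Fix $d,u,\ep,v,\Ii$ as in Theorem \ref{thm: main}. Consider the pairs $(X,B)$ in Conjecture \ref{conj: Li} for which $K_X+B$ is semi-ample and $f$ factors into fibrations $X=X_0\to X_1\to\dots\to X_l=Z$ with $l\le d$. Suppose that for each $i$, either $X_i\to X_{i+1}$ satisfies (4) and (5), or some integral divisor on $X_i$ has volume in $(0,u]$ on its general fiber. Then the varieties $Z$ form a bounded family.
\end{corollary}

\begin{proof}
At each step apply Theorem \ref{thm: sing} or Theorem \ref{thm: Birkar}, followed by Lemma \ref{le: descend}. This shows that the generalized pair induced on $Z$ by $(X,B)$ is $\delta$-lc for a fixed $\delta>0$. We conclude as in the proof of Theorem \ref{thm: main}.
\end{proof}

Our results suggest the following correction of Conjecture \ref{conj: Li}.

\begin{conjecture}\label{conj: new}
Theorem \ref{thm: main} holds without condition (5). In particular, Conjecture \ref{conj: Li} holds whenever the general fiber has irregularity zero.
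\end{conjecture}

Condition (5) enters only in Steps 2--4 of the proof of Theorem \ref{thm: sing}. To remove it, it would be enough to find one minimizer $E$ of $\wt$ with $m_E$ bounded. If the reduction is not klt, the minimizer need not be unique and the inertia group need not fix it. Our argument does not cover this case.

\medskip

Li also asked whether it is enough to fix $\dim Z$ in place of $\dim X$, either in Conjecture \ref{conj: Li} or in its version for klt pairs of fixed Iitaka volume \cite[Remark 4.7]{Li24}. The answer to both questions is no, even when the fibers are projective spaces. In particular, the dimension of $X$ must be bounded in \cite[Theorem 1.3]{Li24} and in Theorem \ref{thm: main}.

\begin{example}
Take $n$, $S$ and the surface $Z$ from the proof of Theorem \ref{thm: counter}. Let $\mu_n$ act on $\Pp^{n-1}$ with weights $0,1,\dots,n-1$, and let $H=\{\sum x_i^{2n}=0\}$. Put
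\[
(X,B)=\bigl(S\times\Pp^{n-1},\ \tfrac12\,S\times H\bigr)/\mu_n.
\]
The action on $\Pp^{n-1}$ is free away from the coordinate points, and these do not lie on $H$. At these points every non-trivial element has age $\frac{n-1}2\ge1$. By the Reid--Tai criterion, $(X,B)$ is $\frac12$-lc. As before, the Iitaka volume is less than $72$, and the bases $Z$ are unbounded.
\end{example}

\begin{example}
For $r\ge3$, let $Z$ be a K3 surface with $\Pic(Z)=\Zz H$, where $H$ is ample and $H^2=2r^2$. Choose $a\in H^0(Z,H)$ with smooth zero locus. Let $f\colon X\to Z$ be the bundle of lines in $\Oo(-H)\oplus\Oo^{\oplus(r-2)}$, and let $\xi=\Oo_X(1)$. It has coordinates $x_1\in H^0(\xi-f^*H)$ and $x_2,\dots,x_{r-1}\in H^0(\xi)$. Put
\[
x_r=ax_1+x_2+\dots+x_{r-1},\qquad B=\Bigl(1-\frac1r\Bigr)\sum_{i=1}^r\{x_i=0\}.
\]
The equations which vanish at a given point are linearly independent on its fiber, except where $a=x_2=\dots=x_r=0$. At those points their differentials are independent, because $da\ne0$. So $(X,B)$ is log smooth and klt, with coefficients in the DCC set $\{1-\frac1r\mid r\in\Nn\}$.

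Since $K_X\sim-(r-1)\xi+f^*H$, we have $K_X+B\sim_\Qq\frac1rf^*H$. Thus $f$ is the Iitaka fibration and $\Ivol(K_X+B)=2$ for every $r$. The surfaces $Z$ are unbounded, because every ample divisor on $Z$ has degree at least $2r^2$.
\end{example}

\end{document}
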